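\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ssup}{\sup\nolimits^{+}}

\begin{document}

\title[Reflection and cofinalities in inner models]
{Semi-stationary reflection and cofinalities in inner models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Martin's Maximum, semi-stationary reflection, inner models,
changing cofinalities, scales}
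\subjclass[2020]{Primary: 03E05, 03E57; Secondary: 03E04, 03E45}

\begin{abstract}
We prove that under Martin's Maximum every inner model with the correct
cardinals has the correct ordinals of cofinality $\omega_1$. This settles the
cofinality form, studied by Viale, of a conjecture of Caicedo and
Veli\v{c}kovi\'{c}. Semi-stationary reflection is enough for the conclusion,
and no forcing axiom is needed in the inner model. The main step is a theorem
of $\ZFC$: if a regular cardinal $\kappa$ of an inner model is a singular
cardinal of uncountable cofinality and its successor is preserved, then there
is a non-reflecting stationary subset of $[\kappa^+]^\omega$.
\end{abstract}

\maketitle

\section*{Introduction}

A model of a strong forcing axiom is expected to be rigid with regard to sets
of size $\aleph_1$. Veli\v{c}kovi\'{c} \cite{Vel} proved that under Martin's
Maximum ($\MM$) an inner model which computes $\omega_2$ correctly contains
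every subset of $\omega_1$. Caicedo and Veli\v{c}kovi\'{c} \cite{CV} reached
the same conclusion when both models satisfy the Bounded Proper Forcing Axiom.
These theorems led them to a conjecture about arbitrary ordinals:
\medskip
\begin{quote}{\em
If $W\subseteq V$ are models of $\MM$ with the same cardinals, then they have
the same $\omega_1$-sequences of ordinals.}
\end{quote}
\medskip
\noindent The most basic way for this to fail is that a regular cardinal
$\kappa\geq\omega_2$ of $W$ has cofinality $\omega$ or $\omega_1$ in $V$.
Accordingly, Viale \cite{Vi2} studied the conjecture together with the
following weaker one, which we call the \emph{cofinality conjecture}:
\medskip
\begin{quote}{\em
If $W\subseteq V$ are models of $\MM$ with the same cardinals, then they have
the same ordinals of cofinality at most $\omega_1$.}
\end{quote}
\medskip
\noindent He showed that the Proper Forcing Axiom ($\PFA$) excludes
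$\cof(\kappa)=\omega$, and that $\MM$ excludes $\cof(\kappa)=\omega_1$ when
$\kappa$ is a strong limit cardinal. Since $\MM$ puts no bound on
$2^{\omega_2}$, the last hypothesis is a real restriction.

We prove the cofinality conjecture in full, from a weak consequence of $\MM$.
Call $X\subseteq[\theta]^\omega$ \emph{full} if $y\in X$ whenever
$y\in[\theta]^\omega$ includes some $x\in X$ with
$x\cap\omega_1=y\cap\omega_1$. Say that $X$ \emph{reflects to} $I$ if
$X\cap[I]^\omega$ is stationary in $[I]^\omega$. For $\theta\geq\omega_2$,
the principle $\SSR(\theta)$ of semi-stationary reflection reads:
\medskip
\begin{quote}{\em
Every full stationary subset of $[\theta]^\omega$ reflects to a set $I$ of
size $\aleph_1$ with $\omega_1\subseteq I\subseteq\theta$.}
\end{quote}
\medskip
\noindent We write $\SSR$ if this holds for all $\theta\geq\omega_2$. By a
theorem of Shelah \cite[Chapter XIII]{Sh}, $\SSR$ says exactly that all
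forcings which preserve stationary subsets of $\omega_1$ are semiproper. It
follows from $\MM$ and from $\mathrm{MA}^+(\sigma\text{-closed})$ by
\cite{FMS}, and from Rado's Conjecture by Doebler \cite{Do}.

\begin{maintheorem}
Let $W$ be an inner model and let $\kappa\geq\omega_2$ be regular in $W$.
Suppose that $\theta=(\kappa^+)^W$ is a cardinal and that $\SSR(\theta)$
holds. Then $\cof(\kappa)\geq\omega_2$.
\end{maintheorem}

No assumption on cardinal arithmetic is made in either model, and $\kappa$
need not remain a cardinal.

The essential case is $\cof(\kappa)=\omega_1$. It does not reduce to the
countable case, because Gitik \cite{Gi1} showed that a large cardinal can be
given cofinality $\omega_1$ without adding countable sequences. The usual
route through square principles is not available either. If an inaccessible
$\kappa$ acquires cofinality $\omega$ while $\kappa^+$ is preserved, then
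$\square_{\kappa,\omega}$ holds, by work of D\v{z}amonja and Shelah \cite{DS},
Gitik \cite{Gi2}, and Cummings and Schimmerling \cite{CS}. But Levine and
Sinapova \cite{LS} showed that when the new cofinality is uncountable,
$\square_{\kappa,\mu}$ can fail for every $\mu<\kappa$. We show that another
kind of incompactness always appears: there is a stationary subset of
$[\kappa^+]^\omega$ which reflects to no bounded set including
$\cof(\kappa)$.

The idea is to label the ordinals below $\kappa^+$, inside $W$, by ordinals
below $\kappa$. One function $g$ of $V$ eventually dominates the labels met
along suitable clubs in all ordinals below $\kappa^+$. On the other hand, an
open game of the kind used by Veli\v{c}kovi\'{c} \cite{Vel} and by Sakai and
Veli\v{c}kovi\'{c} \cite{SV} produces stationarily many countable sets whose
suprema have labels that are not dominated by $g$.

Section \ref{sec:prelim} fixes notation and collects standard tools.
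Section \ref{sec:uncountable} contains the construction of the non-reflecting
set. In Section \ref{sec:countable} we treat cofinality $\omega$ and deduce
the Main Theorem and the cofinality conjecture. Section \ref{sec:sequences}
applies this to $\omega_1$-sequences when $W$ is a ground model or $\HOD$. The
conjecture on $\omega_1$-sequences for arbitrary $W$ is not settled here.

\section{Preliminaries}\label{sec:prelim}

An inner model is a transitive model of $\ZFC$ containing all ordinals.
Cardinals, cofinalities and stationarity are computed in $V$ unless we say
otherwise. For a set $x$ of ordinals, $\ssup(x)$ is the least ordinal strictly
above every element of $x$. We write $E^\theta_\tau$ for the set of ordinals
below $\theta$ of cofinality $\tau$. If $f$ and $g$ are ordinal valued
functions on a regular cardinal, then $f<^*g$ means that $f(\alpha)<g(\alpha)$
for all sufficiently large $\alpha$, and similarly for $\leq^*$.

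Given $F:[\theta]^{<\omega}\to\theta$, we denote the closure of
$x\subseteq\theta$ under $F$ by $\cl_F(x)$. A subset of $[\theta]^\omega$ is
stationary just in case, for every such $F$, it has a member closed under $F$.

Throughout Sections \ref{sec:prelim}--\ref{sec:countable} we work under the
following hypothesis.
\medskip
\begin{quote}
$(*)$\quad $W$ is an inner model, $\kappa$ is a regular uncountable cardinal
of $W$, and $\theta=(\kappa^+)^W$ is a cardinal of $V$.
\end{quote}
\medskip
\noindent Then $\theta=|\kappa|^+$, so $\theta$ is regular. We fix in $W$ a
sequence $(e_\gamma:\gamma<\theta)$ of injections $e_\gamma:\gamma\to\kappa$.
Our first lemma is Ulam's argument.

\begin{lemma}\label{lem:ulam}
There is $i<\kappa$ such that, for unboundedly many $\beta<\theta$, the set
\[
A_\beta=\{\rho\in E^\theta_\omega:\beta<\rho\text{ and }e_\rho(\beta)=i\}
\]
is stationary. The sets $A_\beta$ are pairwise disjoint.
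\end{lemma}

\begin{proof}
For fixed $\beta$, the map $\rho\mapsto e_\rho(\beta)$ splits a tail of
$E^\theta_\omega$ into fewer than $\theta$ pieces. So it takes some value
$i_\beta$ on a stationary set. The same value $i$ occurs as $i_\beta$ for
unboundedly many $\beta$. Disjointness holds because each $e_\rho$ is
injective.
\end{proof}

The next lemma is a version for functions of Shelah's construction of strongly
almost disjoint families; compare Cummings \cite{Cu}.

\begin{lemma}\label{lem:increasing}
Let $(h_\gamma:\gamma<\theta)\in W$ be a sequence of functions from $\kappa$
to $\kappa$. There are functions $H_\gamma:\kappa\to\kappa$, for
$\gamma<\theta$, and $n_\eta:\eta\to\kappa$, for $\eta<\theta$, such that
\begin{enumerate}
\item $h_\gamma(\xi)\leq H_\gamma(\xi)$ for all $\gamma<\theta$ and
$\xi<\kappa$,
\item if $\beta<\gamma<\eta$ and
$\max\{n_\eta(\beta),n_\eta(\gamma)\}\leq\xi<\kappa$, then
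$H_\beta(\xi)<H_\gamma(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $W$, where $\kappa$ is regular. By recursion on $\gamma$ put
\[
H_\gamma(\xi)=\ssup\big(\{h_\gamma(\xi)\}\cup
\{H_\beta(\xi):\beta<\gamma,\ e_\gamma(\beta)\leq\xi\}\big)<\kappa .
\]
For $\beta<\gamma$ let $d(\beta,\gamma)=d(\gamma,\beta)=e_\gamma(\beta)$, so
that $H_\beta(\xi)<H_\gamma(\xi)$ for all $\xi\geq d(\beta,\gamma)$. For
$\gamma<\eta$ let
\[
n_\eta(\gamma)=\sup\{d(\beta,\gamma):\beta<\eta,\
e_\eta(\beta)<e_\eta(\gamma)\}<\kappa .
\]
If $\beta,\gamma<\eta$ are distinct, then one of them has the larger value
under $e_\eta$. Hence
$d(\beta,\gamma)\leq\max\{n_\eta(\beta),n_\eta(\gamma)\}$, and (2) follows.
\end{proof}

The rest of this section is needed only for cofinality $\omega$. A sequence
$(f_\gamma:\gamma\in B)$ of functions from $\omega$ to $\On$, indexed by a set
of ordinals, is \emph{strongly increasing} if there is $\sigma:B\to\omega$
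such that $f_\beta(n)<f_\gamma(n)$ whenever $\beta<\gamma$ are in $B$ and
$n\geq\max\{\sigma(\beta),\sigma(\gamma)\}$. An \emph{exact upper bound} of a
$<^*$-increasing sequence of limit length is a $<^*$-upper bound $h$ such that
every $u<^*h$ is $<^*$-below some member of the sequence. It is unique up to
finite changes, and it is $\leq^*$-below every other upper bound.

\begin{fact}[Shelah, see {\cite[Theorem 2.15]{AM}}]\label{fact:eub}
Let $\omega_1\leq\tau<\theta$ be regular, and let $(f_\gamma:\gamma<\theta)$
be a $<^*$-increasing sequence of functions from $\omega$ to $\On$. Suppose
that each unbounded subset of $\theta$ has a subset of order type $\tau$ on
which the sequence is strongly increasing. Then there is an exact upper bound
$h$ with $\cof(h(n))\geq\tau$ for all but finitely many $n$.
\end{fact}

Let $(\lambda_k:k<\omega)$ be a strictly increasing sequence of regular
cardinals with supremum $\lambda$. A \emph{better scale} in
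$\prod_k\lambda_k$ is a $<^*$-increasing and cofinal sequence
$(f_\gamma:\gamma<\lambda^+)$ in this product such that every $\eta<\lambda^+$
of uncountable cofinality has a club subset on which the sequence is strongly
increasing.

\begin{fact}[Sakai and Veli\v{c}kovi\'{c} \cite{SV}]\label{fact:better}
Let $\lambda$ and $(\lambda_k:k<\omega)$ be as above. If $\SSR(\lambda^+)$
holds, then $\prod_k\lambda_k$ carries no better scale.
\end{fact}

\section{Uncountable cofinality}\label{sec:uncountable}

We saw in the introduction that a change of cofinality to an uncountable value
need not produce a square sequence. Here we show, in $\ZFC$, that it does
produce a failure of stationary reflection.

\begin{theorem}\label{thm:nonreflecting}
Assume $(*)$. Suppose that $\tau=\cof(\kappa)$ is uncountable and that
$\tau^+<\theta$. Then there is a stationary $X\subseteq[\theta]^\omega$ which
reflects to no set $I$ with $\tau\subseteq I\subseteq\theta$ and $|I|<\theta$.
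If $\tau=\omega_1$, then $X$ can be taken to be full.
\end{theorem}

The inequality $\tau^+<\theta$ is automatic when $\kappa$ is a singular
cardinal. For the rest of the section we assume the hypotheses of the theorem,
and we fix in $V$ a strictly increasing continuous sequence
$(c_\alpha:\alpha<\tau)$ cofinal in $\kappa$.

The proof uses three lemmas. The first supplies the labels. The point is that
the labelling belongs to $W$, although stationarity is meant in $V$.

\begin{lemma}\label{lem:labels}
There is a function $\ell:\theta\to\kappa$ in $W$ such that
$\{\rho\in E^\theta_\omega:\ell(\rho)\geq\xi\}$ is stationary for every
$\xi<\kappa$.
\end{lemma}

\begin{proof}
Take $i$ and the sets $A_\beta$ from Lemma \ref{lem:ulam}, and let $B$ be the
set of $\beta$ for which $A_\beta$ is stationary. Choose $\gamma<\theta$ such
that $B\cap\gamma$ has order type at least $\kappa$. For each $\xi<\kappa$,
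the set $\{\beta<\gamma:e_\gamma(\beta)<\xi\}$ lies in $W$ and has size less
than $\kappa$ there. Its order type is thus less than $\kappa$, and it cannot
include $B\cap\gamma$. Hence $e_\gamma[B\cap\gamma]$ is unbounded in $\kappa$.

If there is $\beta<\min\{\gamma,\rho\}$ with $e_\rho(\beta)=i$, then it is
unique, and we put $\ell(\rho)=e_\gamma(\beta)$. Otherwise we put
$\ell(\rho)=0$. This definition can be carried out in $W$. For
$\beta\in B\cap\gamma$, the function $\ell$ has the constant value
$e_\gamma(\beta)$ on the stationary set $A_\beta$.
\end{proof}

The second lemma gives the dominating function. It is a relative of the
theorems on outside guessing of clubs in \cite{DS}, \cite{Gi2} and \cite{MS}.
We give a direct proof which needs no cardinal arithmetic.

\begin{lemma}\label{lem:dominate}
Let $(h_\gamma:\gamma<\theta)\in W$ be a sequence of functions from $\kappa$
to $\kappa$. Then there is $g:\tau\to\kappa$ such that
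\begin{enumerate}
\item $c_\alpha\leq g(\alpha)$ for all $\alpha<\tau$,
\item for each $\gamma<\theta$, we have $h_\gamma(c_\alpha)<g(\alpha)$ for all
sufficiently large $\alpha<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\gamma$ and $n_\eta$ be as in Lemma \ref{lem:increasing}. Define
$f_\gamma:\tau\to\tau$ by
\[
f_\gamma(\alpha)=\min\{\alpha'<\tau:H_\gamma(c_\alpha)<c_{\alpha'}\}.
\]
Then $f_\beta\leq^*f_\gamma$ whenever $\beta<\gamma$. We show that this
sequence has a $\leq^*$-greatest member.

Fix $\eta\in E^\theta_{\tau^+}$. The sets
$\{\gamma<\eta:n_\eta(\gamma)\leq c_\alpha\}$, for $\alpha<\tau$, cover
$\eta$. As $\cof(\eta)>\tau$, one of them is cofinal in $\eta$. Call it $B$,
and let $\alpha_0$ be its index. For each $\alpha\in[\alpha_0,\tau)$, the map
$\gamma\mapsto f_\gamma(\alpha)$ is nondecreasing on $B$. It has at most
$\tau$ values, so it is constant on a final segment of $B$. There are only
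$\tau$ many $\alpha$, so some $\gamma_\eta\in B$ lies in all of these final
segments. Thus $f_\gamma$ and $f_{\gamma_\eta}$ agree on $[\alpha_0,\tau)$ for
every $\gamma\in B\setminus\gamma_\eta$. Since $B$ is cofinal in $\eta$, it
follows that
\[
f_\beta\leq^*f_{\gamma_\eta}\quad\text{for all }\beta<\eta .
\]

The set $E^\theta_{\tau^+}$ is stationary because $\tau^+<\theta$. By Fodor's
lemma there is $\gamma^*$ such that $\gamma_\eta=\gamma^*$ for unboundedly
many $\eta$. Then $f_\gamma\leq^*f_{\gamma^*}$ for all $\gamma<\theta$. Put
$g(\alpha)=\max\{c_\alpha,c_{f_{\gamma^*}(\alpha)}\}$. For each $\gamma$ and
all sufficiently large $\alpha$ we get
\[
h_\gamma(c_\alpha)\leq H_\gamma(c_\alpha)<c_{f_\gamma(\alpha)}\leq g(\alpha).
\qedhere
\]
\end{proof}

The third lemma produces countable sets. Statements of this type are well
known, see \cite{FMS} and \cite{Vel}, and we include a proof of the form we
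need. For $F:[\theta]^{<\omega}\to\theta$ and $\xi<\tau$, consider the game
$G(F,\xi)$:
\[
\begin{array}{c|ccccccc}
\mathrm{I} & \beta_0 & & \beta_1 & & \cdots & \beta_n & \\
\hline
\mathrm{II} & & \gamma_0 & & \gamma_1 & \cdots & & \gamma_n
\end{array}
\quad\cdots
\]
There are $\omega$ rounds, and the moves are ordinals with
$\beta_n<\gamma_n<\theta$. Player II wins if
\[
\cl_F(\xi\cup\{\gamma_n:n<\omega\})\cap\tau=\xi .
\]

\begin{lemma}\label{lem:game}
Let $(S_\xi:\xi<\tau)$ be a sequence of stationary subsets of
$E^\theta_\omega$. Then the set of $y\in[\theta]^\omega$ with
$\ssup(y)\in S_{\ssup(y\cap\tau)}$ is stationary.
\end{lemma}

\begin{proof}
Fix $F:[\theta]^{<\omega}\to\theta$. We first find $\xi\in E^\tau_\omega$ such
that II has a winning strategy in $G(F,\xi)$. If II loses a play, then she has
lost after finitely many moves, so these games are determined by the
Gale--Stewart theorem. Suppose that I has a winning strategy $\sigma_\xi$ for
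every $\xi\in E^\tau_\omega$. Since $\theta$ is regular and $\tau<\theta$, we
can recursively choose $\gamma_n<\theta$ above
$\sigma_\xi(\gamma_0,\dots,\gamma_{n-1})$ for all $\xi\in E^\tau_\omega$.
These moves are legal against every $\sigma_\xi$. As $\tau$ is regular and
uncountable, club many $\xi<\tau$ satisfy
$\cl_F(\xi\cup\{\gamma_n:n<\omega\})\cap\tau=\xi$. For such a $\xi$ of
cofinality $\omega$ we have defeated $\sigma_\xi$, a contradiction.

Now let $\sigma$ be a winning strategy for II in $G(F,\xi)$, where
$\xi\in E^\tau_\omega$. Choose $\rho\in S_\xi$ above $\tau$ and closed under
$F$ and $\sigma$. Let I play a sequence cofinal in $\rho$, and let
$(\gamma_n:n<\omega)$ be the replies of $\sigma$. Take a countable cofinal
$a\subseteq\xi$ and put $y=\cl_F(a\cup\{\gamma_n:n<\omega\})$. Then $y$ is a
countable cofinal subset of $\rho$ which is closed under $F$. Since II wins
the play, $a\subseteq y\cap\tau\subseteq\xi$. So $\ssup(y\cap\tau)=\xi$ and
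$\ssup(y)=\rho\in S_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonreflecting}]
Let $\ell$ be as in Lemma \ref{lem:labels}. In $W$, choose for each limit
ordinal $\eta<\theta$ a strictly increasing, continuous and cofinal map
\[
t_\eta:\cof^W(\eta)\to\eta .
\]
Note that $\cof^W(\eta)\leq\kappa$. Let $h_\eta=\ell\circ t_\eta$ if
$\cof^W(\eta)=\kappa$, and let $h_\eta$ be the zero function on $\kappa$ for
all other $\eta<\theta$. The sequence $(h_\eta:\eta<\theta)$ is in $W$. Let
$g$ be given for it by Lemma \ref{lem:dominate}.

For $y\in[\theta]^\omega$ write $\xi_y=\ssup(y\cap\tau)$, which is less than
$\tau$. Let $X$ be the set of all $y\in[\theta]^\omega$ for which there is
$\beta\in y\cup\{\theta\}$ with
\begin{equation}\label{eq:X}
\ell(\ssup(y\cap\beta))\geq g(\xi_y).
\end{equation}
Initial segments of $y$ are allowed here in order to make $X$ full. We deal
with them by pressing down, as is done for weakly full sets in \cite{SV}.

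\begin{claim}
$X$ is stationary. If $\tau=\omega_1$, then $X$ is full.
\end{claim}

\begin{proof}
By the choice of $\ell$, each
$S_\xi=\{\rho\in E^\theta_\omega:\ell(\rho)\geq g(\xi)\}$ is stationary.
Lemma \ref{lem:game} gives stationarily many $y$ which satisfy \eqref{eq:X}
with $\beta=\theta$.

Suppose that $\tau=\omega_1$, that $\beta$ witnesses $x\in X$, and that
$y\in[\theta]^\omega$ satisfies $x\subseteq y$ and
$x\cap\omega_1=y\cap\omega_1$. Then $\xi_y=\xi_x$. Let
$\rho=\ssup(x\cap\beta)$ and $\beta'=\min((y\cup\{\theta\})\setminus\rho)$.
We have $x\cap\beta\subseteq y\cap\beta'\subseteq\rho$, so
$\ssup(y\cap\beta')=\rho$. Thus $\beta'$ witnesses $y\in X$.
\end{proof}

\begin{claim}
If $\tau\subseteq I\subseteq\theta$ and $|I|<\theta$, then $X$ does not
reflect to $I$.
\end{claim}

\begin{proof}
Suppose that it does. By the Pressing Down Lemma there is a single
$\beta\in I\cup\{\theta\}$ such that \eqref{eq:X} holds for stationarily many
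$y\in[I]^\omega$. Put $\eta=\ssup(I\cap\beta)$, which is less than $\theta$,
and write $\rho_y=\ssup(y\cap\beta)$. We reach a contradiction by showing that
$\ell(\rho_y)<g(\xi_y)$ for club many $y\in[I]^\omega$.

\smallskip
\emph{Case 1: $\eta$ is zero, a successor, or of cofinality $\omega$.}
Then $\rho_y=\eta$ for club many $y$. Pick $\alpha_0<\tau$ with
$\ell(\eta)<c_{\alpha_0}$. If such a $y$ also contains $\alpha_0$, then
$\ell(\rho_y)<c_{\alpha_0}<c_{\xi_y}\leq g(\xi_y)$.

\smallskip
\emph{Case 2: $\cof(\eta)>\omega$ and $\cof^W(\eta)<\kappa$.}
The function $\ell\circ t_\eta$ belongs to $W$, where $\kappa$ is regular. So
its range is included in $c_{\alpha_0}$ for some $\alpha_0<\tau$. Consider the
$y\in[I]^\omega$ such that $\alpha_0\in y$, the set $y\cap\beta$ is nonempty,
and for every $\zeta\in y\cap\beta$ there are $\delta\in\ran(t_\eta)$ and
$\zeta'\in y\cap\beta$ with $\zeta<\delta<\zeta'$. They form a club, since
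$I\cap\beta$ is cofinal in $\eta$. For such a $y$, the ordinal $\rho_y$ is a
limit point of $\ran(t_\eta)$. It is less than $\eta$ because
$\cof(\eta)>\omega$. Hence $\rho_y\in\ran(t_\eta)$, and
$\ell(\rho_y)<c_{\alpha_0}<g(\xi_y)$.

\smallskip
\emph{Case 3: $\cof^W(\eta)=\kappa$.}
Let $d_\alpha=t_\eta(c_\alpha)$. The sequence $(d_\alpha:\alpha<\tau)$ is
strictly increasing, continuous and cofinal in $\eta$. By the choice of $g$
there is $\alpha_0<\tau$ such that
\[
\ell(d_\alpha)=h_\eta(c_\alpha)<g(\alpha)
\quad\text{whenever }\alpha_0\leq\alpha<\tau .
\]
Since $\tau\subseteq I$, club many $y\in[I]^\omega$ contain $\alpha_0$ and
have the following two properties:
\begin{itemize}
\item for each $\alpha\in y\cap\tau$ there is $\zeta\in y\cap\beta$ with
$d_\alpha<\zeta$,
\item for each $\zeta\in y\cap\beta$ there is $\alpha\in y\cap\tau$ with
$\zeta<d_\alpha$.
\end{itemize}
For such a $y$, neither $y\cap\tau$ nor $y\cap\beta$ has a largest element,
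and
\[
\rho_y=\sup\{d_\alpha:\alpha\in y\cap\tau\}=d_{\xi_y}
\]
by continuity. As $\xi_y>\alpha_0$, we again have $\ell(\rho_y)<g(\xi_y)$.
\end{proof}

The two claims give the theorem.
\end{proof}

\section{Countable cofinality}\label{sec:countable}

Under $\PFA$, the case $\cof(\kappa)=\omega$ of the Main Theorem is due to
Viale \cite{Vi2}. To obtain it from $\SSR$ we use Fact \ref{fact:better}, so
we need a better scale. The construction is a standard pcf argument, close to
the one by which Cummings \cite{Cu} obtains good scales.

\begin{lemma}\label{lem:scale}
Assume $(*)$, and suppose that $\cof(\kappa)=\omega$ and $\theta>\omega_1$.
Then there is a strictly increasing sequence $(\lambda_k:k<\omega)$ of regular
cardinals with supremum $|\kappa|$ such that $\prod_k\lambda_k$ carries a
better scale.
\end{lemma}

\begin{proof}
Let $\lambda=|\kappa|$, so that $\lambda$ is uncountable and
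$\theta=\lambda^+$. Fix an increasing sequence $(c_n:n<\omega)$ cofinal in
$\kappa$. Apply Lemma \ref{lem:increasing} to the sequence of zero functions,
and put $F_\gamma(n)=H_\gamma(c_n)$. By clause (2) of that lemma,
$(F_\gamma:\gamma<\eta)$ is strongly increasing for every $\eta<\theta$. So
Fact \ref{fact:eub} applies for all regular $\tau$ with
$\omega_1\leq\tau\leq\lambda$. By uniqueness, there is one exact upper bound
$h$ such that, for each of these $\tau$, almost all $n$ satisfy
$\cof(h(n))\geq\tau$. We may assume that $h(n)$ is a limit ordinal and
$h(n)\leq\kappa$ for all $n$.

We check that $\lambda$ is singular. Otherwise $\cof(h(n))=\lambda$ for almost
all $n$. Then there are $u_i<^*h$, for $i<\lambda$, such that every $u<^*h$ is
$<^*$-below some $u_i$. By exactness and the regularity of $\theta$, a single
$F_\gamma$ is $<^*$-above all the $u_i$. This contradicts $F_\gamma<^*h$.

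Consequently the cardinals $\cof(h(n))$ are less than $\lambda$ and converge
to $\lambda$. Choose $n_0<n_1<\cdots$ such that the cardinals
$\lambda_k=\cof(h(n_k))$ are strictly increasing, and fix increasing cofinal
maps $s_k:\lambda_k\to h(n_k)$. Let $G_\gamma(k)$ be the least $i<\lambda_k$
with $F_\gamma(n_k)\leq s_k(i)$, or $0$ if there is none. For each $\gamma$
the second alternative occurs for only finitely many $k$. It follows that for
every $\eta<\theta$ there is $\sigma_\eta:\eta\to\omega$ such that
\begin{equation}\label{eq:weak}
G_\beta(k)\leq G_\gamma(k)\quad\text{if }\beta\leq\gamma<\eta\text{ and }
k\geq\max\{\sigma_\eta(\beta),\sigma_\eta(\gamma)\}.
\end{equation}
Given $u\in\prod_k\lambda_k$, exactness provides $\gamma$ with
$s_k(u(k))<F_\gamma(n_k)$ for almost all $k$. Then $u<^*G_\gamma$.

We can therefore choose an increasing sequence $(\gamma_i:i<\theta)$ such that
the functions $f_i=G_{\gamma_i}$ are $<^*$-increasing. They are cofinal in
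$\prod_k\lambda_k$. Fix a limit ordinal $j<\theta$ and let $\eta=\gamma_j$.
For $i<j$ choose
$\sigma(i)\geq\max\{\sigma_\eta(\gamma_i),\sigma_\eta(\gamma_{i+1})\}$ such
that $f_i(k)<f_{i+1}(k)$ for all $k\geq\sigma(i)$. If $i<i'<j$ and
$k\geq\max\{\sigma(i),\sigma(i')\}$, then \eqref{eq:weak} gives
\[
f_i(k)<f_{i+1}(k)\leq f_{i'}(k).
\]
So $(f_i:i<j)$ is strongly increasing, and $(f_i:i<\theta)$ is a better scale.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Hypothesis $(*)$ holds, and $\theta>\omega_2$ because $\kappa\geq\omega_2$. If
$\cof(\kappa)=\omega$, then Lemma \ref{lem:scale} and Fact \ref{fact:better}
show that $\SSR(\theta)$ fails. If $\cof(\kappa)=\omega_1$, then the set $X$
of Theorem \ref{thm:nonreflecting} is a counterexample to $\SSR(\theta)$.
\end{proof}

\begin{cor}\label{cor:cofinalities}
Assume $\SSR$, and let $W$ be an inner model with the same cardinals as $V$.
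If $\alpha$ is a limit ordinal and one of $\cof(\alpha)$ and $\cof^W(\alpha)$
is at most $\omega_1$, then the two are equal. In particular, the cofinality
conjecture is true.
\end{cor}

\begin{proof}
Let $\kappa=\cof^W(\alpha)$. It is a cardinal, and
$\cof(\alpha)=\cof(\kappa)$. If $\kappa\leq\omega_1$, then $\kappa$ is regular
in $V$, so $\cof(\alpha)=\kappa$. If $\kappa\geq\omega_2$, then
$\cof(\alpha)\geq\omega_2$ by the Main Theorem.
\end{proof}

By the implications recalled in the introduction, the conclusion also holds
under $\mathrm{MA}^+(\sigma\text{-closed})$ and under Rado's Conjecture.

\section{Sequences of length $\omega_1$}\label{sec:sequences}

Viale \cite{Vi1}, \cite{Vi2} showed that an inner model can recover countable
sequences of ordinals from reflection points, provided that it contains
suitable partitions into sets which are stationary in $V$. For sequences of
length $\omega_1$ this method requires the reflection point to have cofinality
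$\omega_1$ in the inner model. Corollary \ref{cor:cofinalities} guarantees
this, and we record what follows.

\begin{theorem}\label{thm:sequences}
Assume $\MM$, and let $W$ be an inner model with the same cardinals as $V$.
Suppose that $V$ is a set-generic extension of $W$, or that $W=\HOD$. Then
every $\omega_1$-sequence of ordinals belongs to $W$.
\end{theorem}

We use two known consequences of $\MM$.

\begin{fact}[Foreman, Magidor and Shelah \cite{FMS}]\label{fact:simultaneous}
Assume $\MM$. Let $\theta\geq\omega_2$ be regular, and let $S_\alpha$, for
$\alpha<\omega_1$, be stationary subsets of $E^\theta_\omega$. Then there is
$\eta\in E^\theta_{\omega_1}$ such that each $S_\alpha\cap\eta$ is stationary
in $\eta$.
\end{fact}

\begin{fact}[Veli\v{c}kovi\'{c} \cite{Vel}]\label{fact:subsets}
Assume $\MM$. If $W$ is an inner model with $\omega_2^W=\omega_2$, then
$\mathcal P(\omega_1)\subseteq W$.
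\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:sequences}]
Let $f:\omega_1\to\On$. Choose a regular $\kappa\geq\omega_2$ with
$\ran(f)\subseteq\kappa$. In the first case take $\kappa$ also above the size
of the forcing. Let $\theta=\kappa^+$, so that $(*)$ holds.

There is in $W$ a sequence $(S_\beta:\beta<\theta)$ of pairwise disjoint
subsets of $E^\theta_\omega$ which are stationary in $V$. In the first case,
split $(E^\theta_\omega)^W$ into $\theta$ stationary sets in $W$. The forcing
is $\theta$-c.c., so they remain stationary. In the second case,
$(e_\gamma:\gamma<\theta)$ is ordinal definable. Hence so is the sequence
which lists, in order of their indices, those sets $A_\beta$ of
Lemma \ref{lem:ulam} that are stationary. It therefore belongs to $\HOD$.

By Fact \ref{fact:simultaneous} there is $\eta\in E^\theta_{\omega_1}$ such
that $S_{f(\alpha)}\cap\eta$ is stationary in $\eta$ for all
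$\alpha<\omega_1$. By Corollary \ref{cor:cofinalities}, $W$ contains a club
$C\subseteq\eta$ of order type $\omega_1$. The set
\[
Y=\{\beta<\theta:S_\beta\cap C\neq\emptyset\}
\]
is in $W$ and includes $\ran(f)$. Since the $S_\beta$ are disjoint, $W$
contains an injection $b:Y\to\omega_1$. By Fact \ref{fact:subsets} the
function $b\circ f$ is in $W$, and hence so is $f$.
\end{proof}

Two questions are left open. First, we do not know whether $\PFA$ can replace
$\SSR$ in the Main Theorem. Our proof ends with a non-reflecting stationary
set, and $\PFA$ is compatible with the existence of such sets. Second, we do
not know whether Theorem \ref{thm:sequences} holds for every inner model with
the correct cardinals. Lemma \ref{lem:ulam} always provides many disjoint
stationary sets, but $W$ may be unable to tell which of the $A_\beta$ they
are. This is the only step of the proof that uses the additional hypothesis
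on $W$.

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic}, Handbook
of Set Theory, Springer, 2010, 1149--1227.

\bibitem{CV} A.~E.~Caicedo and B.~Veli\v{c}kovi\'{c}, \emph{The bounded proper
forcing axiom and well orderings of the reals}, Math. Res. Lett. \textbf{13}
(2006), 393--408.

\bibitem{Cu} J.~Cummings, \emph{Collapsing successors of singulars}, Proc.
Amer. Math. Soc. \textbf{125} (1997), 2703--2709.

\bibitem{CS} J.~Cummings and E.~Schimmerling, \emph{Indexed squares}, Israel
J. Math. \textbf{131} (2002), 61--99.

\bibitem{Do} P.~Doebler, \emph{Rado's Conjecture implies that all stationary
set preserving forcings are semiproper}, J. Math. Log. \textbf{13} (2013).

\bibitem{DS} M.~D\v{z}amonja and S.~Shelah, \emph{On squares, outside guessing
of clubs and $I_{<f}[\lambda]$}, Fund. Math. \textbf{148} (1995), 165--198.

\bibitem{FMS} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's Maximum,
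saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. (2)
\textbf{127} (1988), 1--47.

\bibitem{Gi1} M.~Gitik, \emph{Changing cofinalities and the nonstationary
ideal}, Israel J. Math. \textbf{56} (1986), 280--314.

\bibitem{Gi2} M.~Gitik, \emph{Some results on the nonstationary ideal II},
Israel J. Math. \textbf{99} (1997), 175--188.

\bibitem{LS} M.~Levine and D.~Sinapova, \emph{Squares and uncountably
singularized cardinals}, Fund. Math. \textbf{253} (2021).

\bibitem{MS} M.~Magidor and D.~Sinapova, \emph{Singular cardinals and square
properties}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4971--4980.

\bibitem{SV} H.~Sakai and B.~Veli\v{c}kovi\'{c}, \emph{Stationary reflection
principles and two cardinal tree properties}, J. Inst. Math. Jussieu
\textbf{14} (2015), 69--85.

\bibitem{Sh} S.~Shelah, \emph{Proper and Improper Forcing}, second edition,
Springer, 1998.

\bibitem{Vel} B.~Veli\v{c}kovi\'{c}, \emph{Forcing axioms and stationary
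sets}, Adv. Math. \textbf{94} (1992), 256--284.

\bibitem{Vi1} M.~Viale, \emph{The Proper Forcing Axiom and the Singular
Cardinal Hypothesis}, J. Symbolic Logic \textbf{71} (2006), 473--479;
arXiv:math/0509633.

\bibitem{Vi2} M.~Viale, \emph{A family of covering properties}, Math. Log. Q.
\textbf{54} (2008), 221--238; see also arXiv:math/0703091.

\end{thebibliography}

\end{document}
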